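\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remarks}{{\bf Remarks: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex

\title{\bf Cohomology rings of non-commutative Hilbert schemes and $q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reineke computed the Betti numbers of non-commutative Hilbert schemes, and asked why the same numbers occur for Hilbert schemes of points in the plane. We construct a canonical filtration on the homology whose associated graded space is Haiman's $q,t$-Catalan module, or a generalization of it in the case of several roots. This refines Reineke's formula to two variables and determines the Jordan type of the first Chern class. We also find the exact range in which the filtration is dual to the one by powers of the augmentation ideal.
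\end{abstract}

\section{Introduction}

\subsection{Non-commutative Hilbert schemes}

We work over $\C$, and all (co-)homology has complex coefficients. Fix $d,n\geq1$ and $m\geq2$, and put
$$k=m-1,\qquad l=n-1,\qquad \delta=k\binom d2+ld.$$
Let ${\rm H}={\rm H}_{d,n}^{(m)}$ be the variety of submodules of codimension $d$ in the free module of rank $n$ over the free algebra on $m$ generators. It carries a tautological quotient bundle of rank $d$, with Chern classes $c_1,\ldots,c_d$.

By \cite[Theorem 1.3]{Re}, ${\rm H}$ has a cell decomposition indexed by the $m$-ary forests with $n$ roots and $d$ nodes. Hence $\dim H^*({\rm H})$ is the number $\nu(d,n)$ of these forests. The polynomials
\begin{equation}\label{poin}
\sum_e\dim H^{2e}({\rm H})\,q^{\delta-e}
\end{equation}
are the coefficients of a series $\overline\zeta_n^{(m)}$, which is determined by functional equations in \cite[Theorem 1.4]{Re}. At the end of \cite[Section 5]{Re}, it is observed that $\overline\zeta_1^{(2)}$ also occurs in Haiman's work \cite{H1} on commutative Hilbert schemes, and an explanation is asked for.

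Franzen \cite{Fr} found a presentation of the cohomology ring. Let $\Lambda=\C[x_1,\ldots,x_d]^{\Sy_d}$. Sending the elementary symmetric polynomials to the $c_i$ gives $H^*({\rm H})\simeq\Lambda/{\cal I}$, where ${\cal I}$ is spanned by the symmetrizations of the polynomials
\begin{equation}\label{cut}
h\cdot\prod_{a\in S}x_a^n\prod_{a\in S,\,c\notin S}(x_a-x_c)^k,\qquad \emptyset\neq S\subset\{1,\ldots,d\},\quad h\in\C[x].
\end{equation}
We write $p_j=\sum_ax_a^j$, so that $p_1$ maps to $c_1$.

\subsection{Results}

By a partition we mean a sequence $b=(b_1\geq\ldots\geq b_d\geq0)$ of integers. Let $v_i$ be the number of entries equal to $i$. Write $r_+=\max(r,0)$, and let $[i\leq l]$ be $1$ if $i\leq l$ and $0$ otherwise. Put
$$N_i=[i\leq l]+v_{i-1}+\ldots+v_{i-k},\qquad
\epsilon(b)=\sum_{a<c}(k-b_a+b_c)_++\sum_a(l-b_a)_+,$$
and define
$$C(q,t)=\sum_bq^{\epsilon(b)}t^{|b|}\prod_{i\,:\,v_i>0}\genfrac[]{0pt}{}{N_i+v_i-1}{v_i}_q.$$
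A term vanishes if $N_i=0<v_i$ for some $i$, so the sum is finite. Formulas of this shape are due to Haglund \cite{Hag} and Loehr \cite{L1,L2}. For $n=1$, it is the bounce formula for the higher $q,t$-Catalan numbers.

The operator $c_1\cap$ on $H_*({\rm H})$ has a homogeneous Jordan basis. This is a union of strings $\alpha_j\mapsto\alpha_{j-1}\mapsto\ldots\mapsto\alpha_i\mapsto0$ with $\alpha_e\in H_{2e}({\rm H})$; we call $[i,j]$ the type of such a string. Give $\alpha_e$ the level $\delta-i-j+e$, and let $F_r$ be the span of the basis vectors of level at most $r$. If $W$ denotes the monodromy filtration of $c_1\cap$ (see \cite[1.6.1]{De}), then
\begin{equation}\label{mono}
F_r\cap H_{2e}=W_{r-\delta+e}\cap H_{2e}.
\end{equation}
Thus $F$ does not depend on the basis.

\begin{theorem}\label{main1}
For all $d$, $m$, $n$ as above, we have
$$\sum_{e,r}\dim{\rm gr}^F_rH_{2e}({\rm H})\,q^{\delta-e}t^r=C(q,t).$$
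Equivalently, the number of strings of type $[i,j]$ is the multiplicity of the Schur polynomial $s_{(\delta-i,\delta-j)}(q,t)$ in $C(q,t)$.
\end{theorem}

Setting $t=1$ gives Reineke's polynomial (\ref{poin}). The second variable determines in addition the rank of every map $c_1^{j-i}:H^{2i}({\rm H})\to H^{2j}({\rm H})$.

Theorem \ref{main1} comes from an isomorphism. In section \ref{alt} we define a bigraded ${\rm GL}_2$-module $Q$, in terms of polynomials on $(\C^2)^d$ with coordinates $(x_a,y_a)$. The operators $E_j=\sum_ax_a^j\partial/\partial y_a$, for $j\geq1$, act on it.

\begin{theorem}\label{main2}
There is an explicit isomorphism $Q\simeq{\rm gr}^FH_*({\rm H})$. It takes bidegree $(\delta-e,r)$ to ${\rm gr}_r^FH_{2e}$, and $E_j$ to the operator of degree $-1$ induced by $p_j\cap$.

For $n=1$ we have $Q={\cal A}^{k}/\mathfrak m{\cal A}^{k}$. Here ${\cal A}^k$ is spanned by the products of $k$ diagonally alternating polynomials, and $\mathfrak m$ consists of the diagonally symmetric polynomials without constant term.
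\end{theorem}

By Haiman \cite{H1,H2}, ${\cal A}^{k}/\mathfrak m{\cal A}^{k}$ is the space of sections of ${\cal O}(k)$ on the punctual Hilbert scheme of $d$ points in the plane. So Theorem \ref{main2} answers Reineke's question, for every $m$.

The filtration often has a simpler description. Let $\mathfrak a=H^{>0}({\rm H})$.

\begin{theorem}\label{main3}
If $n\leq m+1$, then $F_r$ is the annihilator of $\mathfrak a^{r+1}$ for all $d$ and $r$. Hence
$$\sum_{e,r}\dim(\mathfrak a^r/\mathfrak a^{r+1})^{2e}\,q^{\delta-e}t^r=C(q,t).$$
If $n\geq m+2$, both assertions fail for $d=2$.
\end{theorem}

Monomial bases of $H^*({\rm H})$ were constructed in \cite{Fr,FM}. The closest antecedent of our results is Dotsenko's paper \cite{Do}. He defined spaces of Fuss--Catalan dimension by means of vertex operators, noted that their duals are cyclic over an abelian Lie algebra as in Haiman's setting, and expected filtrations giving Haiman's bigraded characters. For the relation of such spaces to ${\rm H}$, see \cite{DM}. Filtrations by powers of an augmentation ideal were studied for Cherednik algebras and compactified Jacobians in \cite{GORS,OY}.

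For $n=1$, the Hilbert series of $Q$ is known by \cite{H2,GH,Me}; we do not use this. In section \ref{alt} we bound $Q$ from above by leading terms. In section \ref{period} we bound it from below by an integral with values in $H_*({\rm H})$. The cell decomposition shows that the two bounds agree. Theorem \ref{main3} is proved in section \ref{socle}.

\section{Alternants and forests}\label{alt}

Write $z_a=(x_a,y_a)$. The group $\Sy_d$ permutes the $z_a$, and $\Alt=\sum_w\sgn(w)w$. Call a polynomial in $\C[x,y]$ {\it admissible} if it vanishes to order at least $k$ along every diagonal $z_a=z_c$, and to order at least $l$ along every subspace $z_a=0$.

\begin{definition}
Let $M=M^{k,l}$ be the space of admissible $f$ such that $wf=\sgn(w)^kf$ for all $w\in\Sy_d$.

Let $K=K^{k,l}$ be the space of tuples ${\bf h}=(h_1,\ldots,h_d)$ of admissible polynomials such that $wh_a=\sgn(w)^kh_{w(a)}$, and such that $h_a$ vanishes to order at least $l+1$ along $z_a=0$.

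Put $\Sigma{\bf h}=\sum_ah_a$ and $Q=M/\Sigma K$.
\end{definition}

These spaces are graded by the degrees in $x$ and $y$. Polynomial automorphisms of the plane fixing the origin preserve $M$ and $K$. Hence ${\rm GL}_2$ and the $E_j$ act on $Q$. Multiplication by $M^{k',l'}$ maps $M^{k,l}$ to $M^{k+k',l+l'}$, and likewise for $K$ and $\Sigma K$.

The ideal $\mathfrak m$ is generated by the sums $\sum_a\phi(z_a)$ with $\phi(0)=0$. Taking $h_a=\phi(z_a)f$ shows that $\mathfrak mM\subset\Sigma K$.

\subsection{Leading terms}

We regard polynomials as polynomials in $y$ over $\C[x]$, ordered lexicographically with $y_1>\ldots>y_d$. For a partition $b$, let $\Sy_b$ be its stabilizer, let $\Lambda_b=\C[x]^{\Sy_b}$, and put
$$D_b=D_b^{k,l}=\prod_{a<c}(x_a-x_c)^{(k-b_a+b_c)_+}\prod_ax_a^{(l-b_a)_+}.$$
This has degree $\epsilon(b)$. For $l=0$, the next lemma is essentially due to Cavey \cite{Ca}.

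\begin{lemma}\label{lead}
The leading terms of the non-zero elements of $M$ are exactly the $sD_by^b$, with $b$ a partition and $0\neq s\in\Lambda_b$. Moreover, $M^{k,0}={\cal A}^k$.
\end{lemma}

\proof Let $f\in M$ have leading term $f_by^b$. By symmetry, $b$ is a partition. Clearly $x_a^{(l-b_a)_+}$ divides $f_b$.

Fix $a<c$. Collect the terms of $f$ which have degree $b_a+b_c$ in $(y_a,y_c)$, and degree $b_j$ in every other $y_j$. Their sum vanishes to order at least $k$ along $z_a=z_c$, since the ideal of this diagonal is homogeneous for these gradings. By symmetry and the maximality of $b$, the exponents of $y_a$ and $y_c$ in the sum are at most $b_a$, hence at least $b_c$. Divide by $(y_ay_c)^{b_c}$ and by the powers of the other $y_j$, and differentiate $b_a-b_c$ times with respect to $y_a$. The result is a non-zero multiple of $f_b$, and it vanishes to order at least $k-b_a+b_c$. Thus $D_b$ divides $f_b$. The quotient is $\Sy_b$-invariant, since $\Sy_b$ acts on both by $\sgn^k$.

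Conversely, for $k=1$ take $|\Sy_b|^{-1}\Alt(sD_by^b)$. For general $k$ and $0\leq e<k$, put
$$b^{(e)}_a=\lfloor(b_a+e)/k\rfloor,\qquad l^{(e)}=\lfloor(l+e)/k\rfloor.$$
For integers $i\geq j$, the $k$ numbers $\lfloor(i+e)/k\rfloor-\lfloor(j+e)/k\rfloor$ are non-negative, differ by at most one, and have sum $i-j$. It follows that
\begin{equation}\label{factor}
\sum_eb^{(e)}=b,\qquad\sum_el^{(e)}=l,\qquad\prod_eD^{1,l^{(e)}}_{b^{(e)}}=D_b^{k,l}.
\end{equation}
The subrings $\Lambda_{b^{(e)}}$ generate $\Lambda_b$, because $\sum_{b_a\geq i}x_a^j$ lies in the one for which $k$ divides $i+e$. So every $sD_by^b$ is the leading term of a sum of products of elements of the $M^{1,l^{(e)}}$. By induction on the leading exponent, these products span $M$.\hb

\subsection{Relations}

Fix a partition $b$. For every $i$ with $v_i>0$, and every $j\geq0$, define
$$\Pi_i(\xi)=\xi^{[i\leq l]}\prod_{i-k\leq b_c<i}(\xi-x_c),\qquad
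\rho_{i,j}=\sum_{b_a\geq i}x_a^j\,\Pi_i(x_a).$$
Let $J_b\subset\Lambda_b$ be the ideal generated by the $\rho_{i,j}$. These polynomials have the form of the relations in the cohomology of regular nilpotent Hessenberg varieties \cite{AHHM}. Such varieties were used by Carlsson and Oblomkov \cite{CO} to describe a filtration of the diagonal coinvariants by $y$-exponents.

\begin{lemma}\label{ci}
The Hilbert series of $\Lambda_b/J_b$ is $\prod_{v_i>0}\genfrac[]{0pt}{}{N_i+v_i-1}{v_i}_q$.
\end{lemma}

\proof The degree of $\rho_{i,j}$ is $N_i+j$. If some $N_i$ is zero, then $\rho_{i,0}$ is a non-zero constant, and both sides vanish. Assume this is not the case. For the least entry $i$ of $b$ we then have $\rho_{i,j}=p_{j+1}$, so $J_b$ has finite codimension.

For $\psi\in\Lambda_b[\xi]$, write $\rho_i(\psi)=\sum_{b_a\geq i}\psi(x_a)\Pi_i(x_a)$. Let $P_i=\prod_{b_a=i}(\xi-x_a)$. If $i$ is the largest entry of $b$, then $\rho_i(P_i\psi)=0$. Otherwise, let $i'$ be the next larger entry. Then $\Pi_{i'}$ divides $P_i\Pi_i$, so $\rho_i(P_i\psi)=\rho_{i'}(\psi')$ for some $\psi'$.

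By division with remainder and downward induction on $i$, the ideal $J_b$ is generated by the $d$ elements $\rho_{i,j}$ with $j<v_i$. They therefore form a regular sequence. The polynomial ring $\Lambda_b$ has generators of degrees $1,\ldots,v_i$ for each $i$, and the formula follows.\hb

\begin{lemma}\label{rel}
For every $\rho\in J_b$, the space $\Sigma K$ contains an element $\rho D_by^b+(\mbox{lower terms})$. If $l=0$, it can be chosen in $\mathfrak mM$.
\end{lemma}

\proof It suffices to treat $\rho=s\rho_{i,j}$ with $s\in\Lambda_b$. Choose $0\leq e<k$ such that $k$ divides $i+e$. Then $\rho_{i,j}$ coincides with the element $\rho_{(i+e)/k,\,j}$ attached to the parameters $(1,l^{(e)})$ and the partition $b^{(e)}$. Writing $s$ as a sum of products and using (\ref{factor}), we are reduced to $k=1$.

If $i=0$, then $\rho_{i,j}=p_{j+1}\in\mathfrak m$, and Lemma \ref{lead} applies. So let $i\geq1$, and put
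$$T=\{a:b_a\geq i\},\qquad L=\{c:b_c=i-1\}.$$
Let $\eta_a=y_a/x_a$ if $i\leq l$, and $\eta_a=y_a$ if $i>l$. Write $\eta_S=\prod_{a\in S}\eta_a$. Define
$$\tilde h_a=sD_by^b\cdot x_a^j\,\Pi_i(x_a)\sum_S\frac{\eta_S}{\eta_T},$$
where $S$ runs over the subsets of $\{1,\ldots,d\}\setminus L$ with $|S|=|T|$ and $a\in S$. In particular, $\tilde h_a=0$ for $a\in L$.

We check the orders of vanishing. The indices $c\in T\setminus S$ have $b_c\geq i$, and those in $S\setminus T$ have $b_c\leq i-2$. If $i\leq l$, multiplication by $\eta_S/\eta_T$ therefore only exchanges available factors $x_c$ and $y_c$ in $D_by^b$. If $i>l$, it only removes a factor $y_c$ when $b_c>l$. In both cases $\tilde h_a$ is a polynomial of order at least $l$ along each $z_c=0$. Along $z_a=0$ its order is at least $l+1$. For $i\leq l$ this is due to the factor $x_a$ of $\Pi_i(x_a)$. For $i>l$, either $b_a\geq i$ and no $y_a$ is removed, or a factor $y_a$ is added.

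Next, $\tilde h_a-\tilde h_c$ vanishes along $z_a=z_c$. If $a,c\notin L$, exchange $a$ and $c$ in the sets $S$. If $c\in L$, use that $x_a-x_c$ divides $\Pi_i(x_a)$.

Now put
$$h_a=|\Sy_b|^{-1}\sum_{w\in\Sy_d}\sgn(w)\,w\tilde h_{w^{-1}(a)}.$$
Then $wh_a=\sgn(w)h_{w(a)}$, so $h_a$ vanishes on the diagonals not involving $a$. On $z_a=z_c$ we have both $h_a=h_c$ and $h_a=-h_c$. Hence ${\bf h}\in K$, and
$$\Sigma{\bf h}=|\Sy_b|^{-1}\Alt\Bigl(\sum_a\tilde h_a\Bigr).$$
The terms of $\sum_a\tilde h_a$ with $S=T$ add up to $s\rho_{i,j}D_by^b$. For $S\neq T$, the exponent of $y$ arises from $b$ by replacing disjoint pairs $(b_a,b_c)$ with $b_a\geq b_c+2$ by $(b_a-1,b_c+1)$. Every permutation of such an exponent is lower than $b$. This proves the first claim.

Finally let $l=0$, so that $\eta_a=y_a$. Denote by $e_r$ the elementary symmetric polynomials in the $y_c$ with $c\notin L$. Since $\Pi_i(x_a)=0$ for $a\in L$, we have
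$$\sum_a\tilde h_a=\frac{sD_by^b}{\eta_T}\sum_{r=1}^{|T|}(-1)^{r-1}e_{|T|-r}\sum_{a=1}^dx_a^j\,\Pi_i(x_a)\,y_a^r.$$
This lies in $\mathfrak m\C[x,y]$, so its alternation lies in $\mathfrak mM$.\hb

\begin{proposition}\label{upper}
The Hilbert series of $Q$ is coefficientwise at most $C(q,t)$. For $l=0$, the same holds for $M/\mathfrak mM$. Moreover, $C(1,1)=\nu(d,n)$.
\end{proposition}

\proof Filter $Q$ by leading exponents. By Lemmas \ref{lead} and \ref{rel}, the piece for $b$ is a quotient of $(\Lambda_b/J_b)\cdot D_by^b$, and likewise for $M/\mathfrak mM$ if $l=0$. Now Lemma \ref{ci} gives the bounds.

In a forest, give the $r$-th root the height $r-1$, and give the $j$-th successor of a node of height $h$ the height $h+j-1$. Suppose the nodes of height less than $i$ are chosen, with $v_h$ of them of height $h$. The nodes of height $i$ form chains of first successors. Such a chain can start at $N_i$ places: at a root if $i\leq l$, and at one successor of each node with height in $[i-k,i)$. So $v_i>0$ nodes of height $i$ can be added in $\binom{N_i+v_i-1}{v_i}$ ways. Summing over $b$ counts all forests.\hb

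\section{The period map}\label{period}

\subsection{Constant terms}

Let $D_0=\prod_{a<c}(x_a-x_c)^k\prod_ax_a^l$, which has degree $\delta$. For $h\in\C[x]$, let $\langle h\rangle$ be the mean value of $h/D_0$ on a torus $|x_a|=r_a$ with $r_1>\ldots>r_d>0$. This iterated residue, of Jeffrey--Kirwan type, does not depend on the radii. We extend it $\C[y]$-linearly.

\begin{lemma}\label{ct}
A polynomial $u\in\Lambda$ lies in ${\cal I}$ if and only if $\langle uh\rangle=0$ for all $h\in\C[x]$.
\end{lemma}

\proof Divide a polynomial (\ref{cut}) by $D_0$, and let $a=\max S$. As a function of $x_a$, the quotient is holomorphic for $|x_a|\leq r_a$ and vanishes at $0$. So its mean value is zero. This proves one implication, and gives a pairing of $\Lambda/{\cal I}$ with $\C[x]$. It remains to show that this pairing has rank at least $\nu(d,n)$.

Put $\kappa_a=k(d-a)+l$, so that $1/D_0=x^{-\kappa}\prod_{a<c}(1-x_c/x_a)^{-k}$. Let $\lambda,\mu$ be partitions contained in $\kappa$, and let $m_\lambda$ be the monomial symmetric polynomial. Expanding the product shows that $\langle m_\lambda x^{\kappa-\mu}\rangle$ is $1$ for $\lambda=\mu$, and is $0$ if $\lambda$ is lexicographically smaller than $\mu$. So the rank is at least the number of partitions contained in $\kappa$.

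This number is $\nu(d,n)$. Indeed, both satisfy
$$\nu(d,n)=\nu(d,n-1)+\nu(d-1,n+k),$$
with $\nu(0,n)=1$ and $\nu(d,0)=0$ for $d>0$. For partitions, distinguish $\lambda_d>0$ from $\lambda_d=0$. For forests, the last tree is either empty, or its root can be removed.\hb

\begin{definition}
For $f\in M$ and $u\in\Lambda$, put
$$\Phi(f)(u)=\int_{y_1>\ldots>y_d>0}\langle uf\rangle\,e^{-y_1-\ldots-y_d}\,dy.$$
\end{definition}

By Lemma \ref{ct}, this defines a map $\Phi:M\to(\Lambda/{\cal I})^*=H_*({\rm H})$. It sends polynomials of $x$-degree $\delta-e$ to $H_{2e}({\rm H})$.

\begin{lemma}\label{surj}
The map $\Phi$ is surjective.
\end{lemma}

\proof Suppose $\Phi(f)(u)=0$ for all $f\in M$. Fix $f$, and extend the polynomial $\langle uf\rangle$ from the chamber $y_1>\ldots>y_d>0$ to a symmetric function $\varphi$ on the positive orthant. Since $M$ is a module over $\C[y]^{\Sy_d}$, all moments of $\varphi e^{-\sum y_a}$ vanish. The Laplace transform of this function is analytic near $0$, hence identically zero. Thus $\langle uf\rangle=0$.

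Choose $b$ with $b_d\geq l$ and all $b_a-b_{a+1}\geq k$. Then $D_b=1$ and $\Lambda_b=\C[x]$. By Lemma \ref{lead}, every $h\in\C[x]$ is the coefficient of $y^b$ in some $f\in M$. So $\langle uh\rangle=0$ for all $h$, and $u\in{\cal I}$ by Lemma \ref{ct}.\hb

\begin{lemma}\label{parts}
For ${\bf h}\in K$, the polynomial $\partial{\bf h}=\sum_a\partial h_a/\partial y_a$ lies in $M$, and $\Phi(\Sigma{\bf h})=\Phi(\partial{\bf h})$. In particular, for $f\in M$ and $j\geq1$,
\begin{equation}\label{inter}
p_j\cap\Phi(f)=\Phi(E_jf).
\end{equation}
\end{lemma}

\proof The symmetry of $\partial{\bf h}$ and its orders along the $z_a=0$ are clear. Let $\mathfrak p$ be the ideal of a diagonal $z_a=z_c$. The transposition $(a\,c)$ acts on $\mathfrak p^k/\mathfrak p^{k+1}$ by $(-1)^k$, so $h_c-h_a\in\mathfrak p^{k+1}$. Hence
$$\partial_{y_a}h_a+\partial_{y_c}h_c=(\partial_{y_a}+\partial_{y_c})h_a+\partial_{y_c}(h_c-h_a)\in\mathfrak p^k.$$
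The remaining derivatives are tangent to the diagonal. Thus $\partial{\bf h}\in M$.

Apply the divergence theorem on the chamber to the vector field with components $\langle uh_a\rangle e^{-\sum y_c}$. Its divergence is $\langle u(\partial{\bf h}-\Sigma{\bf h})\rangle e^{-\sum y_c}$. We show that its normal component vanishes on every wall.

On the wall $y_d=0$, the polynomial $h_d$ is divisible by $x_d^{l+1}$. Averaging over $x_d$ gives $\langle uh_d\rangle=0$.

On the wall $y_a=y_{a+1}$, the normal component is a multiple of $\langle u(h_a-h_{a+1})\rangle$. There the function $u(h_a-h_{a+1})/D_0$ has no pole along $x_a=x_{a+1}$, so we may take $r_a=r_{a+1}$. It is antisymmetric in $x_a$ and $x_{a+1}$, so its mean value is zero.

For (\ref{inter}), take $h_a=x_a^jf$.\hb

\subsection{The associated graded space}

{\bf Proof (of Theorems \ref{main1} and \ref{main2}):} Let $F'_r$ be the image under $\Phi$ of the elements of $y$-degree at most $r$. By Lemma \ref{surj}, this is an exhaustive filtration of $H_*({\rm H})$ by graded subspaces. Since $\partial{\bf h}$ has smaller $y$-degree than ${\bf h}$, Lemma \ref{parts} gives a surjection
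$$Q\longrightarrow{\rm gr}^{F'}H_*({\rm H}).$$
By Proposition \ref{upper}, we have $\dim Q\leq\nu(d,n)=\dim H_*({\rm H})$. So this map is an isomorphism, and $Q$ has Hilbert series $C(q,t)$. By (\ref{inter}), the operator $p_j\cap$ maps $F'_r$ to $F'_{r-1}$ and induces $E_j$. For $n=1$, the same count shows that $M/\mathfrak mM\to Q$ is bijective, and $M={\cal A}^k$ by Lemma \ref{lead}.

It remains to prove $F'=F$. Put
$$W'_w=\bigoplus_eF'_{w+\delta-e}\cap H_{2e}.$$
Then $c_1\cap$ maps $W'_w$ to $W'_{w-2}$. The space ${\rm gr}^{W'}_w$ is the part of $Q$ on which $\deg_y-\deg_x=w$, and $c_1\cap$ induces $E_1$. Now $E_1=\sum_ax_a\partial/\partial y_a$ is a root vector for the action of ${\rm SL}_2$ on $Q$. Hence $E_1^w:{\rm gr}^{W'}_w\to{\rm gr}^{W'}_{-w}$ is bijective for $w\geq0$. These properties characterize the monodromy filtration, so $W'=W$, and $F'=F$ by (\ref{mono}).

Finally, a string of type $[i,j]$ contributes
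$$\sum_{e=i}^jq^{\delta-e}t^{\delta-i-j+e}=s_{(\delta-i,\delta-j)}(q,t).$$
Since Schur polynomials are linearly independent, the two forms of Theorem \ref{main1} are equivalent.\hb

Equality in Proposition \ref{upper} also shows that Lemma \ref{rel} gives all relations:

\begin{corollary}\label{allrel}
If an element of $\Sigma K$ has leading term $sD_by^b$, then $s\in J_b$.
\end{corollary}

\example For $m=2$, $n=1$ and $d=4$, we have $\delta=6$ and $C=s_{(6)}+s_{(4,1)}+s_{(3,1)}$. The strings have types $[0,6]$, $[2,5]$ and $[3,5]$. The even Betti numbers are $1,1,2,3,3,3,1$.

\section{Powers of the augmentation ideal}\label{socle}

\subsection{Symbols}

The $p_j$ generate $\mathfrak a$, so $F_r$ annihilates $\mathfrak a^{r+1}$ by (\ref{inter}). For the converse, let $G(\xi)=\gamma_1\xi+\ldots+\gamma_d\xi^d$ with indeterminate coefficients. Write $f(x,G(x))$ for the result of substituting $y_a=G(x_a)$ in $f\in M$. It is divisible by $D_0$, and we define the symbol of $f$ as
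$$\sigma_f=\frac{f(x,G(x))}{D_0}\Big|_{x=0}\in\C[\gamma_1,\ldots,\gamma_d].$$
If $f$ is homogeneous of degree $r$ in $y$, then $r!\,f(x,G(x))=(\sum_j\gamma_jE_j)^rf$. Moreover, $\Phi(D_0s)(1)=s(0)/d!$ for $s\in\Lambda$. So (\ref{inter}) gives
\begin{equation}\label{symb}
\Phi(f)\Bigl(\bigl(\textstyle\sum_j\gamma_jp_j\bigr)^r\Bigr)=\dfrac{r!}{d!}\,\sigma_f.
\end{equation}
We have to show that $\sigma_f\neq0$ whenever $f\notin\Sigma K$, provided $l\leq k+1$. The first step holds for all $l$.

\begin{lemma}\label{nontors}
Let $f\in M\setminus\Sigma K$ and $l'=\max(l,1)$. There is $g\in M^{k+1,l'}$ such that
$$g^rf\notin\Sigma K^{k+r(k+1),\,l+rl'}\quad\mbox{for all }r\geq0.$$
If $l=k+1$, then $g$ can be chosen as a product of elements of $M^{1,1}$.
\end{lemma}

\proof We may change $f$ by an element of $\Sigma K$, so assume that its leading exponent $b$ is minimal. Its leading term is then $sD_by^b$ with $s\notin J_b$, by Lemma \ref{rel}. Let $g$ have leading term $D_b^{k+1,l'}y^b$, and choose it as a product as in (\ref{factor}).

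Put $R=r+1$. The parameters of $g^rf$ are $k''=Rk+r$ and $l''=Rl+r(l'-l)$, so $\lfloor k''/R\rfloor=k$ and $\lfloor l''/R\rfloor=l$. Comparing exponents shows that $g^rf$ has leading term $sD_{Rb}^{k'',l''}y^{Rb}$. The polynomial $\Pi_{Ri}$ for $(k'',l'',Rb)$ equals the polynomial $\Pi_i$ for $(k,l,b)$. Hence the two ideals $J$ coincide, and Corollary \ref{allrel} applies.\hb

\subsection{Nested Hilbert schemes}

Let $X$ be the Hilbert scheme of $d+1$ points in the plane, with tautological bundle ${\cal B}$. Let $Y$ parametrize the pairs of ideals $I'\subset I$, of colengths $d+1$ and $d$, with $I/I'$ supported at the origin. Let $\pi:Y\to X$ be the projection. We use the following known facts.
\begin{itemize}
\item The Hilbert scheme of points in the plane is smooth and projective over an affine variety, and the determinant of its tautological bundle is ample (see \cite{H1}).
\item The nested Hilbert scheme for lengths $(d,d+1)$ is smooth and irreducible of dimension $2d+2$ \cite{Ch}. By translation it is $Y\times\C^2$, so $Y$ is smooth and irreducible of dimension $2d$.
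\item The nested pairs of lengths $(e,e+1)$ supported at one given point form an irreducible variety, of dimension $e$ \cite{BE}. The subschemes of length $e$ supported at that point have dimension $e-1$ \cite{Br}.
\end{itemize}

On $Y$ we have the line bundles
$${\cal L}=I/I',\qquad{\cal L}_0=\det({\cal O}/I),\qquad{\cal L}_1=\pi^*\det{\cal B}={\cal L}_0\otimes{\cal L}.$$
Put ${\cal M}^{k,l}={\cal L}_0^k\otimes{\cal L}^l={\cal L}_0^{k-l}\otimes{\cal L}_1^l$.

Let $U\simeq\C^{2d}$ be the open subset of $Y$ where the coordinate $x$ generates ${\cal O}/I'$. Its points are
$$I=(P(x),\,y-G(x)),\qquad I'=(xP(x),\,y-G(x)),$$
with $P(\xi)=\prod_a(\xi-x_a)$ and $G$ as above.

\begin{lemma}\label{sections}
We have $H^0(Y,{\cal M}^{k,l})=M^{k,l}$. In a trivialization over $U$, the section $f$ is the function $f(x,G(x))/D_0$.
\end{lemma}

\proof Over the locus of $d$ distinct non-zero points, evaluation at these points and at the origin identifies sections of ${\cal M}^{k,l}$ with regular functions $f(z_1,\ldots,z_d)$ transforming by $\sgn^k$. These are polynomials, since the omitted subset of $\C^{2d}$ has codimension two.

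On $U$, the bundles ${\cal L}_0$ and ${\cal L}$ are generated by $1\wedge x\wedge\ldots\wedge x^{d-1}$ and by $P$. The resulting generator of ${\cal M}^{k,l}$ corresponds to $\pm D_0$. So $f$ is regular on $U$ if and only if $D_0$ divides $f(x,G(x))$.

By Hermite interpolation, near a general point of $x_a=x_c$ the map $(x,\gamma)\mapsto(x,G(x))$ is a chart of the blow-up of the diagonal $z_a=z_c$. Near a general point of $x_a=0$, it is a chart of the blow-up of $z_a=0$. Thus the divisibility means that $f$ is admissible.

An element of $M^{k,l}$ is then regular on all ${\rm GL}_2$-translates of $U$. These cover the locus where $I'$ is curvilinear. If $I$ has length $e$ at the origin and lengths $e_j$ at the other points of its support, the corresponding stratum has codimension $e+\sum_j(e_j-1)$. This is at least two if $I'$ is not curvilinear. Since $Y$ is smooth, the section extends.\hb

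\begin{lemma}\label{vanish}
We have $R^i\pi_*{\cal L}=0$ for $i>0$.
\end{lemma}

\proof Let ${\cal N}$ be the kernel of the surjection
$${\cal B}^2\oplus{\cal O}\to{\cal B},\qquad(v,v',c)\mapsto xv+yv'+c.$$
It has rank $d+2$. In the ${\bf P}^d$-bundle of lines ${\cal L}\subset{\cal B}$ over $X$, the variety $Y$ is the zero scheme of the map ${\cal L}\to{\cal N}$ given by $v\mapsto(yv,-xv,0)$. Its codimension is $d+2$. So ${\cal L}|_Y$ has a Koszul resolution with $\bigwedge^j{\cal N}^*\otimes{\cal L}^{j+1}$ in degree $-j$. The $j$-th term has direct images only in degree $d$, and only if $j\geq d$. It therefore contributes only in total degree $d-j\leq0$.\hb

\begin{proposition}\label{inj}
If $l\leq k+1$ and $f\in M$ has $\sigma_f=0$, then $f\in\Sigma K$.
\end{proposition}

\proof Let $\mathfrak m_0$ be the ideal of the origin. The bundle ${\cal V}=\mathfrak m_0/I'\simeq\pi^*({\cal B}/{\cal O})$ has rank $d$. The trace $\tau:{\cal V}\to{\cal O}_Y$ sends $\phi\in\mathfrak m_0$ to $\sum_a\phi(z_a)\in\mathfrak m$.

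The zero scheme $Z$ of $\tau$ consists of the pairs supported at the origin. It is irreducible of dimension $d$, hence a local complete intersection. On $U$ it is the reduced subspace $P=\xi^d$, since the $p_j$ generate the ideal of this subspace. Thus $Z$ is integral. By Lemma \ref{sections}, the restriction of $f$ to $Z\cap U$ is $\sigma_f$. So $f$ vanishes on $Z$.

Suppose $f\notin\Sigma K$, and choose $g$ as in Lemma \ref{nontors}. Let $Y_g$ be the locus where the section $g$ does not vanish, and write ${\cal M}={\cal M}^{k,l}$. We claim that
\begin{equation}\label{local}
f|_{Y_g}\in\mathfrak m\,H^0(Y_g,{\cal M}).
\end{equation}

If $l\leq k$, then $0<l'<k+1$, so ${\cal M}^{k+1,l'}$ is ample. Hence $Y_g$ is affine, and (\ref{local}) is clear.

If $l=k+1$, then $g$ is a product of elements of $M^{1,1}=\bigwedge^d\mathfrak m_0$. Each of these is pulled back from a section of $\det{\cal B}$, by taking the wedge product with $1$. So $Y_g=\pi^{-1}(X')$ for an affine open subset $X'\subset X$. We have ${\cal M}={\cal L}_1^k\otimes{\cal L}$. By Lemma \ref{vanish} and the projection formula, the terms of the Koszul resolution $\bigwedge^\bullet{\cal V}\otimes{\cal M}$ of ${\cal M}|_Z$ have no higher cohomology on $Y_g$. Hence $f|_{Y_g}$ lies in the image of $H^0(Y_g,{\cal V}\otimes{\cal M})$. Since $X'$ is affine and $\mathfrak m_0$ generates ${\cal B}/{\cal O}$, this space is spanned by the products of $\mathfrak m_0$ with $H^0(Y_g,{\cal M})$. This proves (\ref{local}).

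Clearing denominators in (\ref{local}) and using Lemma \ref{sections}, we get $g^rf\in\mathfrak mM^{k+r(k+1),\,l+rl'}$ for large $r$. This contradicts the choice of $g$.\hb

{\bf Proof (of Theorem \ref{main3}):} Let $n\leq m+1$, that is, $l\leq k+1$. A class $\alpha\in F_r\setminus F_{r-1}$ is congruent modulo $F_{r-1}$ to some $\Phi(f)$, where $f\notin\Sigma K$ is homogeneous of degree $r$ in $y$. By Proposition \ref{inj} and (\ref{symb}), $\alpha$ does not annihilate $\mathfrak a^r$. Thus $F_r$ is the annihilator of $\mathfrak a^{r+1}$ for every $r$. The formula now follows from Theorem \ref{main1}.

Let $d=2$ and $l\geq k+2$. The ring $H^*({\rm H})$ is generated by $c_1$ and $c_2$, so each space $(\mathfrak a^r/\mathfrak a^{r+1})^{2e}$ is spanned by at most one monomial. But the partitions $(l,\,l-k-2)$ and $(l-1,\,l-k-1)$ both contribute $q^{k+2}t^{2l-k-2}$ to $C(q,t)$. So the formula fails, and with it the description of $F$.\hb

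\remarks
\begin{itemize}
\item For $n\leq m+1$, the proof identifies ${\rm gr}_{\mathfrak a}H^*({\rm H})$ as a ring. It is the quotient of $\C[\partial_{\gamma_1},\ldots,\partial_{\gamma_d}]$ by the annihilator of all symbols $\sigma_f$, with $p_j$ corresponding to $\partial_{\gamma_j}$.
\item For $m=1$, the variety ${\rm H}$ is a vector bundle over a Grassmannian (see \cite[Section 1.1]{Re}). Theorem \ref{main1} then holds as well, and is the classical hard Lefschetz theorem.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AHHM} H.~Abe, M.~Harada, T.~Horiguchi, M.~Masuda, The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A. Int. Math. Res. Not. (2019).
\bibitem{Br} J.~Brian\c con, Description de ${\rm Hilb}^n\C\{x,y\}$. Invent. Math. 41 (1977).
\bibitem{BE} M.~Bulois, L.~Evain, Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras. arXiv:1306.4838.
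\bibitem{CO} E.~Carlsson, A.~Oblomkov, Affine Schubert calculus and double coinvariants. arXiv:1801.09033.
\bibitem{Ca} I.~Cavey, Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces. Preprint (2022).
\bibitem{Ch} J.~Cheah, Cellular decompositions for nested Hilbert schemes of points. Pacific J. Math. 183 (1998).
\bibitem{De} P.~Deligne, La conjecture de Weil II. Publ. Math. IH\'ES 52 (1980).
\bibitem{Do} V.~Dotsenko, Parking functions and vertex operators. arXiv:0809.3683.
\bibitem{DM} V.~Dotsenko, S.~Mozgovoy, DT invariants from vertex algebras. Preprint (2021).
\bibitem{Fr} H.~Franzen, On cohomology rings of non-commutative Hilbert schemes and CoHa-modules. Math. Res. Lett. 23 (2016); arXiv:1312.1499.
\bibitem{FM} H.~Franzen, S.~Mozgovoy, Tautological bases of CoHA modules. arXiv:2111.10114.
\bibitem{GH} A.~Garsia, J.~Haglund, A proof of the $q,t$-Catalan positivity conjecture. Discrete Math. 256 (2002).
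\bibitem{GORS} E.~Gorsky, A.~Oblomkov, J.~Rasmussen, V.~Shende, Torus knots and the rational DAHA. Duke Math. J. 163 (2014).
\bibitem{Hag} J.~Haglund, Conjectured statistics for the $q,t$-Catalan numbers. Adv. Math. 175 (2003).
\bibitem{H1} M.~Haiman, $t,q$-Catalan numbers and the Hilbert scheme. Discrete Math. 193 (1998).
\bibitem{H2} M.~Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane. Invent. Math. 149 (2002).
\bibitem{L1} N.~Loehr, Conjectured statistics for the higher $q,t$-Catalan sequences. Electron. J. Combin. 12 (2005).
\bibitem{L2} N.~Loehr, Trapezoidal lattice paths and multivariate analogues. Adv. in Appl. Math. 31 (2003).
\bibitem{Me} A.~Mellit, Toric braids and $(m,n)$-parking functions. Duke Math. J. 170 (2021).
\bibitem{OY} A.~Oblomkov, Z.~Yun, The cohomology ring of certain compactified Jacobians. Preprint (2017).
\bibitem{Re} M.~Reineke, Cohomology of non-commutative Hilbert schemes. Algebr. Represent. Theory 8 (2005); arXiv:math/0306185.
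\end{thebibliography}

\end{document}
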